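\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Fcal{\mathcal{F}}
\def\Lcal{\mathcal{L}}
\def\Ucal{\mathcal{U}}
\def\Wcal{\mathcal{W}}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tot}{tot}

\begin{document}

\title[$k$-sets of odd order]{$k$-sets and weak separation \\ for curves of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

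\begin{abstract}
Consider $n$ points in the plane and a family of $x$-monotone curves, any two of which meet at most $s$ times. How many $k$-element subsets can the curves cut off? For $s=1$, this is the $k$-set problem for pseudolines. Buzaglo, Holzman, and Pinchasi found the order of the maximum for all even $s$.

In this paper, we solve the problem for all odd $s\geq 5$: the maximum has order $n^{(s+1)/2}k^{(s-1)/2}$. For $s=3$, we determine it up to a factor of $\log k$. In particular, the superlinear behavior of planar $k$-sets does not persist for odd $s\geq5$. The bounds are new even for graphs of polynomials of degree $s$.

Our upper bounds hold for the \emph{weakly $r$-separated collections} of Danilov, Karzanov, and Koshevoy, where $r=s-1$ is even. We show that their conjecture on the maximum size of such collections is false for every even $r\geq2$, and that it is correct up to a constant factor for every even $r\geq 4$.
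\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the early 1970s, Lov\'asz~\cite{Lovasz} and Erd\H{o}s, Lov\'asz, Simmons, and Straus~\cite{ELSS} asked how many $k$-element subsets of an $n$-point set in the plane can be cut off by a line. Dey~\cite{Dey} proved the upper bound $O(nk^{1/3})$, and Tamaki and Tokuyama~\cite{TT} extended it to pseudolines. T\'oth~\cite{Toth} constructed point sets with $n\,e^{\Omega(\sqrt{\log k})}$ such \emph{$k$-sets}, so the answer is not linear in $n$ when $k$ grows.

Buzaglo, Holzman, and Pinchasi~\cite{BHP} replaced lines by curves that pairwise meet at most $s$ times. Let $f_s(n,k)$ denote the largest possible number of $k$-sets in this setting, for $k\leq n/2$. They proved that
$$
f_s(n,k)=\Theta\bigl((nk)^{s/2}\bigr)\qquad\text{for even $s$},
$$
and their sharp bounds do not cover odd $s$. A dependence on parity also appears in the work of Leroux and Rademacher~\cite{LR} on algebraic curves. They count $k$-facets exactly for conics and for some other families, using neighborly point sets in spaces of odd dimension. Graphs of polynomials of degree $s$ lead to point sets in $\R^{s+1}$, so odd $s$ corresponds to even dimension.

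The main goal of the present paper is to settle the odd case. We prove that
$$
f_s(n,k)=\Theta\bigl(n^{(s+1)/2}k^{(s-1)/2}\bigr)\qquad\text{for odd $s\geq5$}.
$$
For $s=3$ we fall short of a sharp bound: we prove $f_3(n,k)=O(n^2k\log k)$, while the lower bound is $\Omega(n^2k)$. We obtain nothing new for $s=1$.

It is natural to expect the odd case to be as hard as the planar problem. One can lower $s$ by two at the cost of a factor of order $nk$. This accounts for the answer for even $s$, and for odd $s$ it leads to the case $s=1$. However, by T\'oth's construction, a bound of the form $(nk)^{(s-1)/2}f_1(n,k)$ exceeds ours by an unbounded factor as $k\to\infty$, for every odd $s\geq3$. Thus our results do not follow in this way from any progress on the planar problem.

\medskip

The same question arises in the theory of \emph{separated collections}, which goes back to Leclerc and Zelevinsky~\cite{LZ}. The subsets cut off by our curves are \emph{$s$-separated}: the difference of two indicator vectors changes sign at most $s$ times. Galashin and Postnikov~\cite{GP} showed that the largest $r$-separated collections in $2^{[n]}$ are the vertex sets of fine zonotopal tilings of the cyclic zonotope in $\R^{r+1}$, and that they have size
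$$
s_{n,r}:={n\choose 0}+{n\choose 1}+\dots+{n\choose r+1}.
$$

Danilov, Karzanov, and Koshevoy~\cite{DKK} introduced \emph{weakly $r$-separated} collections and proved that, for odd $r$, their maximum size is again $s_{n,r}$. For even $r$, they conjectured that this remains true once certain pairs of sets, called \emph{double $r$-combs}, are excluded. We show that the conjecture fails by a constant factor for every even $r\geq2$. On the other hand, we prove that the maximum has order $n^{r+1}$ for every even $r\geq4$, whether or not double combs are allowed.

\medskip

Our proof is a form of deletion-contraction. For set systems this recurrence goes back to Sauer~\cite{Sauer} and Shelah~\cite{Shelah}, and it was applied to separated collections in~\cite[Section~7]{GP}. Deleting an element changes the sizes of the sets, so the usual recurrence loses track of $k$. We instead \emph{merge} two neighboring coordinates and work with integer vectors. The corresponding contraction lowers $s$ by two. We claim no novelty for a reduction from $s$ to $s-2$ as such; the closest earlier work is~\cite{BHP}. The new point is that, if the merges follow a binary tree, most contractions take place when only a few coordinates are left. At that stage the planar problem has a good elementary bound.

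\medskip

The paper is organized as follows. In Section~\ref{sect:main}, we give the definitions and state our results. Section~\ref{sect:examples} contains two motivating examples, the first of which gives the lower bound for $k$-sets. We introduce merging and contraction in Section~\ref{sect:operations}, and we use them in Section~\ref{sect:upper} to prove all the upper bounds. The counterexamples to the conjecture of~\cite{DKK} are constructed in Section~\ref{sect:combs}.

\section{Separation, $k$-sets, and weak separation}\label{sect:main}

In this section, we introduce our objects and formulate the main results. Let $[n]:=\{1,\dots,n\}$. We identify a subset of $[n]$ with its indicator vector, so $A-B$ denotes a vector with entries in $\{-1,0,1\}$. Implied constants depend only on $s$ or $r$, unless stated otherwise.

\subsection{Separation}

An \emph{alternating sequence} of a vector $z\in\Z^m$ is a sequence of indices $i_1<\dots<i_p$ such that the entries $z_{i_1},\dots,z_{i_p}$ are nonzero and alternate in sign. Let $\alt(z)$ be the largest length of such a sequence, with $\alt(0)=0$. Let $\tot(z):=z_1+\dots+z_m$. For $z\neq0$, let $\sgn(z)$ be the sign of the first nonzero entry of $z$.

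Every alternating sequence of length $\alt(z)$ begins with an entry of sign $\sgn(z)$, since otherwise it could be extended to the left.

\begin{definition}
A collection $\Fcal\subset\Z^m$ is \emph{$s$-separated} if $\alt(u-v)\leq s+1$ for all $u,v\in\Fcal$. We denote by $F_s(n,k)$ the maximum size of an $s$-separated collection of $k$-element subsets of $[n]$.
\end{definition}

For subsets of $[n]$, the cases $s=1$ and $s=2$ are known as \emph{strong separation} and \emph{chord separation}.

\subsection{$k$-sets}

By a \emph{curve} we mean the graph of a continuous function $\gamma:\R\to\R$. A family of curves is \emph{$s$-intersecting} if any two of its members have at most $s$ common points. Given such a family and a finite set $P\subset\R^2$, a \emph{$k$-set} is a $k$-element set of the form
$$
P_\gamma:=\{(x,y)\in P\mid y<\gamma(x)\},
$$
where $\gamma$ belongs to the family. Let $f_s(n,k)$ be the maximum number of $k$-sets over all $n$-point sets and all $s$-intersecting families.

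\begin{lemma}\label{lemma:curves}
Label the points of $P$ by $[n]$ from left to right, breaking ties arbitrarily. For an $s$-intersecting family, the sets $P_\gamma$ form an $s$-separated collection. In particular, $f_s(n,k)\leq F_s(n,k)$.
\end{lemma}
\begin{proof}
If $(x,y)\in P_\gamma\setminus P_\delta$, then $\gamma(x)>\delta(x)$. An alternating sequence of $P_\gamma-P_\delta$ of length $s+2$ therefore gives $s+2$ increasing abscissas at which $\gamma-\delta$ alternates in sign. Then $\gamma-\delta$ has at least $s+1$ zeros, a contradiction.
\end{proof}

Here is our first main result.

\begin{theorem}\label{thm:ksets}
Let $s$ be odd, and let $s\leq k\leq n/2$.
\begin{enumerate}[\normalfont (1)]
\item If $s\geq5$, then both $f_s(n,k)$ and $F_s(n,k)$ are
$$\Theta\bigl(n^{(s+1)/2}k^{(s-1)/2}\bigr).$$
\item Both $f_3(n,k)$ and $F_3(n,k)$ are $\Omega(n^2k)$ and $O(n^2k\log k)$.
\end{enumerate}
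The lower bounds are attained by graphs of polynomials of degree at most $s$.
\end{theorem}

Recall that a $k$-set of a finite set in $\R^d$ is a $k$-element subset that can be strictly separated from the other points by a hyperplane. For each fixed $d\geq2$, some $n$-point sets have $n^{d-1}e^{\Omega(\sqrt{\log n})}$ $k$-sets with $k=\lfloor n/2\rfloor$, see~\cite{Toth}. The following corollary excludes this behavior for sets that project to the moment curve, when $d\geq4$ is even.

\begin{corollary}\label{cor:Rd}
Let $d\geq4$ be even, and let $d\leq k\leq n/2$. A set of $n$ points of the form $(x,x^2,\dots,x^{d-1},y)\in\R^d$ has $O(n^{d/2}k^{d/2-1})$ $k$-sets if $d\geq6$, and $O(n^2k\log k)$ $k$-sets if $d=4$.
\end{corollary}
\begin{proof}
After a small perturbation, a separating hyperplane has the form $y=p(x)$, where $p$ is a polynomial of degree at most $d-1$ whose graph avoids the points $(x,y)$. The $k$-set lies either below or above this graph. Hence there are at most $2f_{d-1}(n,k)$ of them.
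\end{proof}

\subsection{Weak separation}

\begin{definition}[cf.~\cite{DKK}]\label{dfn:weak}
Let $r\geq0$ be even. A collection $\Fcal\subset\Z^m$ is \emph{weakly $r$-separated} if, for all $u,v\in\Fcal$, the vector $z=u-v$ satisfies the following conditions:
\begin{enumerate}
\item[(W1)] $\alt(z)\leq r+2$.
\item[(W2)] If $\alt(z)=r+2$ and $\sgn(z)=+$, then $\tot(z)\geq0$.
\end{enumerate}
Two sets $A,B\subset[n]$ form a \emph{double $r$-comb} if
$$\alt(A-B)=|A\triangle B|=r+2.$$
\end{definition}

For sets, (W2) says that if $\alt(A-B)=r+2$, then the set containing the last element of $A\triangle B$ is not larger than the other one. The two sets in a double $r$-comb have the same size.

Both of the following kinds of collections are weakly $r$-separated:
\begin{itemize}
\item $r$-separated collections;
\item $(r+1)$-separated collections of sets of the same size.
\end{itemize}
Thus the upper bounds in Theorem~\ref{thm:ksets} are the case $r=s-1$ of our second main result, which is proved in Section~\ref{sect:upper}.

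\begin{theorem}\label{thm:upper}
Let $r\geq2$ be even, and let $k\geq1$. Let $\Wcal\subset2^{[n]}$ be a weakly $r$-separated collection of sets of size at most $k$. Then
$$
|\Wcal|=
\begin{cases}
O\bigl(n^2k\log(2k)\bigr),&\text{if $r=2$},\\
O\bigl(n^{r/2+1}k^{r/2}\bigr),&\text{if $r\geq4$}.
\end{cases}
$$
\end{theorem}

The following statement about sizes was conjectured in the discussion of even $r$ in~\cite{DKK}.

\begin{conjecture}[\cite{DKK}]\label{conj:DKK}
For even $r\geq2$, the maximum size of a weakly $r$-separated collection in $2^{[n]}$ without double $r$-combs is $s_{n,r}$.
\end{conjecture}

In Section~\ref{sect:combs}, we disprove it. Excluding longer combs of any bounded length does not help either.

\begin{theorem}\label{thm:combs}
Let $r\geq2$ be even, and let $L\geq1$ be an integer. There is $c=c(r,L)>0$ such that, for all sufficiently large $n$, some weakly $r$-separated collection $\Wcal\subset2^{[n]}$ has the following properties:
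\begin{enumerate}[\normalfont (1)]
\item $|\Wcal|\geq(1+c)\,s_{n,r}$;
\item if $A,B\in\Wcal$ have the same size and $\alt(A-B)=r+2$, then $|A\triangle B|\geq L(r+2)$.
\end{enumerate}
Taking $L=2$, we see that Conjecture~\ref{conj:DKK} is false for every even $r\geq2$.
\end{theorem}

Combining this with the case $k=n$ of Theorem~\ref{thm:upper}, we get the following.

\begin{corollary}
For even $r\geq4$, the maximum size of a weakly $r$-separated collection in $2^{[n]}$ is $\Theta(n^{r+1})$, with or without double $r$-combs. For $r=2$, it is $\Omega(n^3)$ and $O(n^3\log n)$.
\end{corollary}

\section{Motivating examples}\label{sect:examples}

\subsection{Unions of intervals}

We first prove the lower bounds in Theorem~\ref{thm:ksets}.

\begin{proposition}\label{prop:intervals}
Let $s=2h-1\geq3$ and $s\leq k\leq n/2$. The graphs of polynomials of degree at most $s$ cut off at least
$$
{k-1\choose h-1}{n-k+1\choose h}=\Omega\bigl(n^hk^{h-1}\bigr)
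$$
$k$-sets from $P=\{(i,i^{2h})\mid i\in[n]\}$.
\end{proposition}
\begin{proof}
Let $A\subset[n]$ be a $k$-element set that consists of exactly $h$ maximal intervals $[a_1,b_1],\dots,[a_h,b_h]$. There are ${k-1\choose h-1}$ ways to choose their lengths, and ${n-k+1\choose h}$ ways to place them. The polynomial
$$
q(x):=\prod_{j=1}^h\left(x-a_j+\tfrac12\right)\left(x-b_j-\tfrac12\right)
$$
is monic of degree $2h$, and it is negative at an integer $i$ exactly when $i\in A$. So $\gamma(x):=x^{2h}-q(x)$ has degree at most $s$, and $P_\gamma=A$.
\end{proof}

\subsection{A collection on six elements}\label{sect:six}

We abbreviate a set $\{a,b,c\}$ by $abc$. Consider the following twelve subsets of $[6]$:
\begin{equation}\label{eq:twelve}
\begin{gathered}
123,\quad 234,\quad 345,\quad 456,\quad 156,\quad 126,\\
124,\quad 356,\quad 125,\quad 346,\quad 134,\quad 256.
\end{gathered}
\end{equation}
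We claim that this collection is $3$-separated and has no double $2$-combs.

A set $A$ in the first row is a cyclic interval, so $\alt(A-B)\leq3$ for every $B$. For two sets $A,B$ in the second row, there are three cases.
\begin{itemize}
\item If $|A\cap B|=2$, then $\alt(A-B)=2$.
\item If $|A\cap B|=1$, then the pair $\{A\setminus B,B\setminus A\}$ is $\{12,36\}$, $\{14,56\}$, or $\{25,34\}$. Thus $\alt(A-B)\leq3$.
\item If $A\cap B=\emptyset$, then $\{A,B\}$ is $\{124,356\}$, $\{125,346\}$, or $\{134,256\}$. Here $\alt(A-B)=4$ and $|A\triangle B|=6$.
\end{itemize}
In Example~\ref{ex:44}, we extend~\eqref{eq:twelve} to a counterexample to Conjecture~\ref{conj:DKK}.

\section{Simple operations on separated collections}\label{sect:operations}

Throughout this section, $\Fcal\subset\Z_{\geq0}^m$ is a finite collection and $1\leq i<m$. For $u\in\Z^m$, define
\begin{align*}
\mu_i(u)&:=(u_1,\dots,u_{i-1},\,u_i+u_{i+1},\,u_{i+2},\dots,u_m)\in\Z^{m-1},\\
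\pi_i(u)&:=(u_1,\dots,u_{i-1},\,u_{i+2},\dots,u_m)\in\Z^{m-2}.
\end{align*}
Both maps are linear.

\subsection{Merging}

We say that the collection $\mu_i(\Fcal)$ is obtained from $\Fcal$ by \emph{merging} the coordinates $i$ and $i+1$. This operation preserves coordinate sums.

\begin{lemma}\label{lemma:merge}
If $\Fcal$ is weakly $r$-separated, then so is $\mu_i(\Fcal)$.
\end{lemma}
\begin{proof}
Let $z=u-v$ for $u,v\in\Fcal$. If $z_i+z_{i+1}\neq0$, then one of the two summands has the same sign as the sum. So each alternating sequence of $\mu_i(z)$ gives an alternating sequence of $z$ with the same signs. This proves (W1).

Suppose that $\alt(\mu_i(z))=r+2$ and $\sgn(\mu_i(z))=+$. Then $z$ has an alternating sequence of length $r+2$ that begins with a positive entry. Hence $\alt(z)=r+2$ and $\sgn(z)=+$. It follows that $\tot(\mu_i(z))=\tot(z)\geq0$, which is (W2).
\end{proof}

\subsection{Contraction}

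\begin{definition}\label{dfn:contraction}
For integers $a,b\geq0$, the \emph{contraction} $\Fcal/_i(a,b)$ is the set of all $w\in\Z^{m-2}$ for which there exist $u^-,u^+\in\Fcal$ with
$$
\pi_i(u^\pm)=w,\qquad u^\pm_i+u^\pm_{i+1}=a+b+1,\qquad u^-_i\leq a<u^+_i.
$$
\end{definition}

These conditions imply that
\begin{equation}\label{eq:range}
a<u^+_i\qquad\text{and}\qquad b<u^-_{i+1}.
\end{equation}
If the vectors in $\Fcal$ have coordinate sums at most $k$, then so do the vectors in each contraction.

\begin{lemma}\label{lemma:contract}
Let $r\geq2$ be even. If $\Fcal$ is weakly $r$-separated, then $\Fcal/_i(a,b)$ is weakly $(r-2)$-separated.
\end{lemma}
\begin{proof}
Let $w,w'\in\Fcal/_i(a,b)$ be distinct, and let $u^\pm$ and $v^\pm$ be the corresponding vectors from Definition~\ref{dfn:contraction}. Both differences $z=u^+-v^-$ and $z=u^--v^+$ satisfy
$$
\pi_i(z)=w-w'\qquad\text{and}\qquad z_i+z_{i+1}=0.
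$$
The signs of $(z_i,z_{i+1})$ are $(+,-)$ for the first difference and $(-,+)$ for the second. Thus we may prescribe either pair of signs, and in both cases $\tot(z)=\tot(w-w')$.

Fix an alternating sequence of $w-w'$ of length $p:=\alt(w-w')\geq1$. We choose the signs of $(z_i,z_{i+1})$ as follows.
\begin{itemize}
\item If some term of the sequence lies to the left of position $i$, let $\epsilon$ be the sign of the last such term, and choose $(-\epsilon,\epsilon)$.
\item Otherwise, let $\epsilon$ be the sign of the first term, and choose $(\epsilon,-\epsilon)$.
\end{itemize}
Inserting $i$ and $i+1$ gives an alternating sequence of $z$ of length $p+2$ that begins with the sign $\sgn(w-w')$.

By (W1) for $\Fcal$, we have $p\leq r$. If $p=r$ and $\sgn(w-w')=+$, then $\alt(z)=r+2$ and $\sgn(z)=+$. By (W2) for $\Fcal$, we get $\tot(w-w')=\tot(z)\geq0$.
\end{proof}

\subsection{The recurrence}

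The next inequality replaces the deletion-contraction recurrence for set systems.

\begin{proposition}\label{prop:recurrence}
We have
$$
|\Fcal|\leq|\mu_i(\Fcal)|+\sum_{a,b\geq0}\bigl|\Fcal/_i(a,b)\bigr|.
$$
\end{proposition}
\begin{proof}
A fiber of the map $\mu_i:\Fcal\to\mu_i(\Fcal)$ is specified by $w=\pi_i(u)$ and $t=u_i+u_{i+1}$. Its members are distinguished by their $i$-th coordinates $a_1<\dots<a_p\leq t$. For each $j<p$, we have
$$
w\in\Fcal/_i(a_j,\,t-1-a_j).
$$
So a fiber of size $p$ yields $p-1$ triples $(w,a,b)$ with $w\in\Fcal/_i(a,b)$. A triple determines its fiber, because $t=a+b+1$. Summing over all fibers gives the result.
\end{proof}

\section{The upper bound}\label{sect:upper}

In this section, we prove Theorem~\ref{thm:upper}. Fix $k\geq1$. For an even $r\geq0$ and powers of two $1\leq g\leq N$, let $\Phi_r(N,g)$ be the maximum size of a weakly $r$-separated collection
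$$
\Fcal\subset\{0,1,\dots,g\}^{N/g}
$$
with $\tot(u)\leq k$ for all $u\in\Fcal$. One may think of $N$ points divided into blocks of $g$ consecutive points, where a vector records how many points are chosen in each block. Appending zero coordinates does not affect weak separation, so $\Phi_r(N,g)$ also bounds collections of shorter vectors.

\subsection{The planar case}

The following bound is useless for $g=1$, where it is quadratic. It becomes strong when the number $N/g$ of blocks is small. Its proof is a version of the counting argument of Lov\'asz~\cite{Lovasz}.

\begin{lemma}\label{lemma:planar}
We have $\Phi_0(N,g)\leq2Nk/g$.
\end{lemma}
\begin{proof}
Let $m=N/g$, and let $\Fcal$ be a collection as above for $r=0$. Define
$$
\varphi(u):=\sum_{j=1}^m(u_1+\dots+u_j).
$$
On $\Fcal$, this function takes values in $\{0,1,\dots,mk\}$. We show that it is injective.

Let $u,v\in\Fcal$ be distinct, and name them so that $z=u-v$ has $\sgn(z)=+$. If $\alt(z)=1$, then $z$ is nonnegative. If $\alt(z)=2$, then the partial sums of $z$ first weakly increase and then weakly decrease to $\tot(z)$, which is nonnegative by (W2). In both cases, all partial sums of $z$ are nonnegative and at least one is positive. Thus $\varphi(u)>\varphi(v)$. We conclude that $|\Fcal|\leq mk+1\leq2mk$.
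\end{proof}

\subsection{Doubling the blocks}

\begin{lemma}\label{lemma:doubling}
For even $r\geq2$ and $g<N$, we have
$$
\Phi_r(N,g)\leq\Phi_r(N,2g)+\frac{N}{2g}\,\min(g,k)^2\,\Phi_{r-2}(2N,2g).
$$
\end{lemma}
\begin{proof}
Let $m=N/g$, and let $\Fcal_0$ be a collection attaining $\Phi_r(N,g)$. For $i=1,\dots,m/2$, put $\Fcal_i:=\mu_i(\Fcal_{i-1})$. Step $i$ merges the original coordinates $2i-1$ and $2i$. By Lemma~\ref{lemma:merge}, each $\Fcal_i$ is weakly $r$-separated. Its vectors have entries at most $2g$ and coordinate sums at most $k$. In particular,
$$
|\Fcal_{m/2}|\leq\Phi_r(N,2g).
$$

Consider step $i$. In every vector of $\Fcal_{i-1}$, the two entries to be merged are at most $\min(g,k)$. By~\eqref{eq:range}, the contraction $\Fcal_{i-1}/_i(a,b)$ is empty unless $a,b<\min(g,k)$.

Each contraction is weakly $(r-2)$-separated by Lemma~\ref{lemma:contract}. Its vectors have fewer than $m=2N/(2g)$ coordinates, entries at most $2g$, and coordinate sums at most $k$. So its size is at most $\Phi_{r-2}(2N,2g)$. Proposition~\ref{prop:recurrence} now gives
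$$
|\Fcal_{i-1}|\leq|\Fcal_i|+\min(g,k)^2\,\Phi_{r-2}(2N,2g).
$$
It remains to add these $m/2$ inequalities.
\end{proof}

A collection of vectors with a single coordinate has at most $k+1$ members, so $\Phi_r(N,N)\leq2k$. Iterating Lemma~\ref{lemma:doubling}, we obtain
\begin{equation}\label{eq:iterated}
\Phi_r(N,g)\leq2k+\frac N2\sum_{g\leq G<N}\frac{\min(G,k)^2}{G}\,\Phi_{r-2}(2N,2G).
\end{equation}
Here and below, $G$ runs over powers of two. Let
$$
\lambda(g):=1+\max\bigl(0,\log_2(k/g)\bigr).
$$
This is a non-increasing function of $g$, and $\lambda(g)\geq1$.

\begin{lemma}\label{lemma:sums}
For every power of two $g\geq1$, we have
$$
\sum_{G\geq g}\frac{\min(G,k)^2}{G^2}\leq3\lambda(g)
\qquad\text{and}\qquad
\sum_{G\geq1}\frac{\min(G,k)^2}{G}\,\lambda(G)\leq8k.
$$
\end{lemma}
\begin{proof}
In the first sum, at most $\lambda(g)$ terms have $G\leq k$, and each of them equals $1$. The remaining terms add up to at most $1+\frac14+\frac1{16}+\dots=\frac43$.

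For the second sum, let $G_0$ be the largest power of two not exceeding $k$. If $G=G_0/2^j$ with $j\geq0$, then $G\leq k/2^j$ and $\lambda(G)\leq j+2$. These terms contribute at most $k\sum_{j\geq0}(j+2)2^{-j}=6k$. The terms with $G>k$ equal $k^2/G$ and contribute at most $2k$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:upper} and~\ref{thm:ksets}}

\begin{proposition}\label{prop:Phi}
We have $\Phi_2(N,g)\leq5N^2k\,\lambda(g)$. For each even $r\geq4$, there is a constant $C_r$ such that
$$
\Phi_r(N,g)\leq C_r\,N^{r/2+1}k^{r/2}.
$$
\end{proposition}
\begin{proof}
By Lemma~\ref{lemma:planar}, we have $\Phi_0(2N,2G)\leq2Nk/G$. Substituting this into~\eqref{eq:iterated} and using the first inequality of Lemma~\ref{lemma:sums}, we get
$$
\Phi_2(N,g)\leq2k+N^2k\sum_{G\geq g}\frac{\min(G,k)^2}{G^2}\leq5N^2k\,\lambda(g).
$$

In particular, $\Phi_2(2N,2G)\leq20N^2k\,\lambda(G)$. We apply~\eqref{eq:iterated} again, now with the second inequality of Lemma~\ref{lemma:sums}:
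$$
\Phi_4(N,g)\leq2k+10N^3k\sum_{G\geq1}\frac{\min(G,k)^2}{G}\,\lambda(G)\leq82N^3k^2.
$$

For $r\geq6$, we proceed by induction. Since $\lambda\geq1$, the second inequality of Lemma~\ref{lemma:sums} also gives $\sum_G\min(G,k)^2/G\leq8k$. Hence
$$
\Phi_r(N,g)\leq2k+4Nk\cdot C_{r-2}\,(2N)^{r/2}k^{r/2-1},
$$
and we may take $C_r=2+2^{r/2+2}C_{r-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Choose a power of two $N$ with $n\leq N<2n$. Then $|\Wcal|\leq\Phi_r(N,1)$, and $\lambda(1)=\log_2(2k)$. The result follows from Proposition~\ref{prop:Phi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ksets}]
An $s$-separated collection of $k$-element sets is weakly $(s-1)$-separated, so Theorem~\ref{thm:upper} gives the upper bounds on $F_s(n,k)$. Proposition~\ref{prop:intervals} gives the lower bounds on $f_s(n,k)$. Finally, $f_s(n,k)\leq F_s(n,k)$ by Lemma~\ref{lemma:curves}.
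\end{proof}

\begin{remark}
The proof shows why the case $s=3$ is borderline. For $r=2$, our estimate for the contribution of blocks of size $G$ is $N^2k$ for every $G\leq k$, which produces the logarithm. For $r\geq4$, the estimates are dominated by blocks of size close to $k$ and decay geometrically on both sides. We do not know whether $F_3(n,k)=O(n^2k)$.
\end{remark}

\section{Collections without double combs}\label{sect:combs}

In this section, we prove Theorem~\ref{thm:combs}. The idea is to replace one level of an $r$-separated collection of size $s_{n,r}$ by a much larger level.

Fix an even $r\geq2$. Let $\Lcal$ be the collection of subsets of $[n]$ whose indicator vector has the form
$$
0^{c_1}1^{c_2}\cdots0^{c_{r+1}}1^{c_{r+2}},\qquad c_1,\dots,c_{r+2}\geq0.
$$
Let $\Ucal$ be the image of $\Lcal$ under the reversal $i\mapsto n+1-i$. Its members have the form $1^{c_1}0^{c_2}\cdots1^{c_{r+1}}0^{c_{r+2}}$. Denote by $\Lcal_j$ and $\Ucal_j$ the subcollections of $j$-element sets.

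A binary word belongs to $\Lcal$ if and only if, after a $0$ is placed in front of it, it changes value at most $r+1$ times. Thus $|\Lcal|=s_{n,r}$. A member of $\Lcal_j$ is determined by $c_1,\dots,c_r$, since its numbers of zeros and ones are fixed. Therefore
\begin{equation}\label{eq:levels}
|\Lcal_j|=|\Ucal_j|\leq(n+1)^r.
\end{equation}

\begin{lemma}\label{lemma:sides}
Let $A,B\subset[n]$.
\begin{enumerate}[\normalfont (1)]
\item If $A\in\Lcal$, then $\alt(A-B)\leq r+2$, and equality implies that $\sgn(A-B)=-$.
\item If $A\in\Ucal$, then $\alt(A-B)\leq r+2$, and equality implies that $\sgn(A-B)=+$.
\item The collections $\Lcal$ and $\Ucal$ are $r$-separated.
\end{enumerate}
\end{lemma}
\begin{proof}
The vector $A-B$ is nonpositive on each block of zeros of $A$, and nonnegative on each block of ones. An alternating sequence therefore uses each of the $r+2$ blocks at most once, and one of length $r+2$ starts in the first block. This proves (1) and (2). Since $A-B$ and $B-A$ have opposite first signs, (3) follows.
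\end{proof}

\begin{proposition}\label{prop:extension}
Let $\Fcal$ be an $(r+1)$-separated collection of $k$-element subsets of $[n]$. Then
$$
\Wcal:=\bigcup_{j<k}\Lcal_j\ \cup\ \Fcal\ \cup\ \bigcup_{j>k}\Ucal_j
$$
is weakly $r$-separated, and
$$
|\Wcal|=s_{n,r}-|\Lcal_k|+|\Fcal|.
$$
If $A,B\in\Wcal$ have the same size and $\alt(A-B)=r+2$, then $A,B\in\Fcal$.
\end{proposition}
\begin{proof}
Two sets of the same size $j\neq k$ both lie in $\Lcal$ or both lie in $\Ucal$, so they are $r$-separated by Lemma~\ref{lemma:sides}. This proves the last assertion. Two sets of size $k$ satisfy (W1) by assumption, and they satisfy (W2) trivially.

Now let $A,B\in\Wcal$ with $|A|<|B|$. Then $A\in\Lcal$ or $B\in\Ucal$. In both cases, Lemma~\ref{lemma:sides} shows that $\alt(B-A)\leq r+2$, and that equality implies $\sgn(B-A)=+$. Since $\tot(B-A)>0$, conditions (W1) and (W2) hold for both $B-A$ and $A-B$.

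The formula for $|\Wcal|$ follows from $|\Lcal|=s_{n,r}$ and $|\Lcal_j|=|\Ucal_j|$.
\end{proof}

\begin{example}\label{ex:44}
Let $r=2$, $n=6$, and $k=3$. We have $s_{6,2}=42$. The collection $\Lcal_3$ consists of the word $000111$ and the nine words with $c_2,c_3\in\{1,2,3\}$, so $|\Lcal_3|=10$. Applying Proposition~\ref{prop:extension} to~\eqref{eq:twelve}, we obtain a weakly $2$-separated collection without double $2$-combs of size
$$
42-10+12=44.
$$
Thus Conjecture~\ref{conj:DKK} already fails for $n=6$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:combs}]
Let $n'=\lfloor n/L\rfloor$ and $k'=\lfloor n'/2\rfloor$. For large $n$, we apply Proposition~\ref{prop:intervals} and Lemma~\ref{lemma:curves} with $s=r+1$. They give an $(r+1)$-separated collection $\Fcal'$ of $k'$-element subsets of $[n']$ with $|\Fcal'|\geq c'n^{r+1}$, where $c'=c'(r,L)>0$.

Replace each element $i\in[n']$ by the $L$ consecutive elements $(i-1)L+1,\dots,iL$. This turns $\Fcal'$ into a collection $\Fcal$ of subsets of $[n]$ of size $k:=Lk'$. The replacement does not change $\alt(A-B)$, and it multiplies $|A\triangle B|$ by $L$. So $\Fcal$ is $(r+1)$-separated, and any $A,B\in\Fcal$ with $\alt(A-B)=r+2$ satisfy $|A\triangle B|\geq L(r+2)$.

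Let $\Wcal$ be the collection from Proposition~\ref{prop:extension}. It is weakly $r$-separated and has property (2). By~\eqref{eq:levels},
$$
|\Wcal|\geq s_{n,r}-(n+1)^r+c'n^{r+1}.
$$
Since $s_{n,r}=O(n^{r+1})$, property (1) holds for a suitable $c>0$ and all large $n$.
\end{proof}

\begin{thebibliography}{ELSS73}

\bibitem[BHP08]{BHP}
Sarit Buzaglo, Ron Holzman, and Rom Pinchasi.
\newblock On $s$-intersecting curves and related problems.
\newblock In {\em Proceedings of the 24th Annual Symposium on Computational Geometry}, pages 79--84. ACM, 2008.

\bibitem[Dey98]{Dey}
Tamal~K. Dey.
\newblock Improved bounds for planar $k$-sets and related problems.
\newblock {\em Discrete Comput. Geom.}, 19:373--382, 1998.

\bibitem[DKK19]{DKK}
Vladimir~I. Danilov, Alexander~V. Karzanov, and Gleb~A. Koshevoy.
\newblock The weak separation in higher dimensions.
\newblock arXiv:1904.09798, 2019.

\bibitem[ELSS73]{ELSS}
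P.~Erd\H{o}s, L.~Lov\'asz, A.~Simmons, and E.~G. Straus.
\newblock Dissection graphs of planar point sets.
\newblock In {\em A Survey of Combinatorial Theory}, pages 139--149. North-Holland, 1973.

\bibitem[GP17]{GP}
Pavel Galashin and Alexander Postnikov.
\newblock Purity and separation for oriented matroids.
\newblock arXiv:1708.01329, 2017.

\bibitem[Lov71]{Lovasz}
L\'aszl\'o Lov\'asz.
\newblock On the number of halving lines.
\newblock {\em Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.}, 14:107--108, 1971.

\bibitem[LR22]{LR}
Brett Leroux and Luis Rademacher.
\newblock Algebraic $k$-sets and generally neighborly embeddings.
\newblock {\em Discrete Comput. Geom.}, 67:605--629, 2022.

\bibitem[LZ98]{LZ}
Bernard Leclerc and Andrei Zelevinsky.
\newblock Quasicommuting families of quantum {P}l\"ucker coordinates.
\newblock In {\em Kirillov's seminar on representation theory}, volume 181 of {\em Amer. Math. Soc. Transl. Ser. 2}, pages 85--108. Amer. Math. Soc., 1998.

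\bibitem[Sau72]{Sauer}
N.~Sauer.
\newblock On the density of families of sets.
\newblock {\em J. Combinatorial Theory Ser. A}, 13:145--147, 1972.

\bibitem[She72]{Shelah}
Saharon Shelah.
\newblock A combinatorial problem; stability and order for models and theories in infinitary languages.
\newblock {\em Pacific J. Math.}, 41:247--261, 1972.

\bibitem[T\'ot01]{Toth}
G\'eza T\'oth.
\newblock Point sets with many $k$-sets.
\newblock {\em Discrete Comput. Geom.}, 26:187--194, 2001.

\bibitem[TT03]{TT}
Hisao Tamaki and Takeshi Tokuyama.
\newblock A characterization of planar graphs by pseudo-line arrangements.
\newblock {\em Algorithmica}, 35:269--285, 2003.

\end{thebibliography}

\end{document}
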